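\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\step}[1]{\par\smallskip\textbf{#1}}

\begin{document}

\title{Divisors of the form $kD-G$ without sections on arbitrary curves,
and symmetric rank of multiplication in finite fields}
\author{Claude}
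\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a curve of genus $g$ over $\F_q$. Given nonzero integers $k_i$
and divisors $G_i$, we look for a divisor $D$ of prescribed degree with
$l(k_iD-G_i)=0$ for all $i$. Randriam proved that the necessary condition
$\deg(k_iD-G_i)\leq g-1$ is sufficient when $|k_i|\leq2$ and $X$ has many
rational points. We remove both assumptions. If $(\sqrt q-1)^2>\sum k_i^2$,
the condition is sufficient on every curve, and this threshold is sharp for
square $q$. For $2D-G$, it is sufficient on every curve if and only if $q=8$
or $q\geq11$. For arbitrary $q$, it is sufficient up to a margin $O(\log g)$.

It follows that the Shparlinski-Tsfasman-Vladut bound
$m_q^{\sym}\leq2\bigl(1+\frac1{A(q)-1}\bigr)$ on the symmetric bilinear
complexity of multiplication holds in its whole range $A(q)>1$, that it
extends to evaluation at points of any degree, and that the torsion term can
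be deleted from Xing's bound on frameproof codes.
\end{abstract}

\section*{Introduction}

Constructions by evaluation and interpolation on an algebraic curve usually
need an auxiliary divisor, which has to solve what is called in \cite{CCX} a
Riemann-Roch system:

\begin{problem}\label{pb}
Let $X$ be a curve of genus $g$ over a field $K$. Given nonzero integers
$k_1,\dots,k_r$, divisors $G_1,\dots,G_r$ and an integer $d$, find a divisor
$D$ of degree $d$ such that $l(k_iD-G_i)=0$ for all $i$.
\end{problem}

(Curves are smooth, projective and geometrically irreducible, and divisors on
them are $K$-rational. We assume $g\geq1$, since genus $0$ is trivial.)

This problem governs, among other things:
\begin{itemize}
\item intersecting and frameproof codes \cite{Xing};
\item symmetric multiplication algorithms in finite fields
\cite{ChCh,STV,survey};
\item secret sharing schemes compatible with multiplication \cite{CCX}.
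\end{itemize}
By Riemann-Roch, a solution can exist only if
\begin{equation}\label{RR}
k_id-\deg G_i\leq g-1\qquad\text{for all }i,
\end{equation}
and the applications improve as one gets closer to this bound. Three
approaches have been used.
\begin{enumerate}[(i)]
\item Negative degrees. If all the $k_id-\deg G_i$ are negative, any $D$
works. This misses \eqref{RR} by $g$.
\item Counting. Shparlinski, Tsfasman and Vladut \cite{STV} compared the
number of effective divisors with the class number. Cascudo, Cramer and Xing
\cite{CCX} pointed out that the first number must be multiplied by the order
of the $k_i$-torsion of the class group. Unless this torsion is known to be
small, the corrected argument misses \eqref{RR} by an amount linear in $g$.
\item Adding one point at a time. Randriam \cite{R13,R11} reaches \eqref{RR}
when $|k_i|\leq2$ and $|X(K)|>g\sum k_i^2$; see \cite[Prop.~6 and~19]{R11},
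where the last condition is slightly refined. In positive characteristic the
method does not extend to $|k_i|\geq3$, because Wronskians may vanish
identically.
\end{enumerate}

We show that no hypothesis is needed on the number of points or on the
torsion. Let $X$ be any curve over $\F_q$.
\begin{enumerate}[(A)]
\item \emph{If $(\sqrt q-1)^2>\sum k_i^2$, then Problem~\ref{pb} is solvable
whenever \eqref{RR} holds} (Theorem~\ref{exact}). For the system $D-Q$, $2D-G$
studied in \cite{R11}, this conclusion holds for all curves over $\F_q$ if
and only if $q=8$ or $q\geq11$ (Corollary~\ref{iff}).
\item \emph{For every $q$, Problem~\ref{pb} is solvable whenever \eqref{RR}
holds with a margin $O(\log g)$}, the $k_i$ being fixed. Beyond this margin,
the proportion of classes $D$ that fail decreases exponentially
(Theorem~\ref{random}).
\end{enumerate}
We also extend the criterion $|X(K)|>g\sum k_i^2$ of (iii) to all $k_i$, over
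any field.

The main application is the bound
\[
m_q^{\sym}\leq2\left(1+\frac1{A(q)-1}\right)\qquad\text{whenever }A(q)>1,
\]
where $A(q)$ is Ihara's constant. It was claimed in \cite{STV}, and proved in
\cite[Cor.~18]{R11} for $A(q)\geq5-\frac{14q^2-4}{q^4+2q^2-1}$. The whole
range was reached in \cite{R12} only for asymmetric algorithms, which avoid
the divisor $2D-G$. We can also use curves with few rational points and many
points of higher degree, which settles a question raised at the end of
\cite{R11} and in \cite[\S3.4]{R19}.

The proof of (A) compares multiplication by $k$ on the Jacobian with Lang's
isogeny. It uses the classical device of diagonalizing theta functions under
the kernel of an isogeny; see \cite{Par,AP} for related work on torsion
points and vanishing thresholds. The proof of (B) uses the fact that the
Riemann hypothesis makes Cayley graphs of ray class groups expanders, an idea
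found in \cite{JMV} and applied to ideal lattices in \cite{BDPW}. When the
characteristic divides $k$ it also uses a theorem of Sun \cite{Sun}.

Some margin is unavoidable in (B), even in large genus (Remark~\ref{sharp}).
We do not know whether it can be made independent of $g$.

\section{Rational points outside a divisor of the Jacobian}

Write $i(A)=l(A)-(\deg A+1-g)$. Following \cite{R11}, a divisor $A$ on $X$ is
\emph{ordinary} if $l(A)=0$ or $i(A)=0$, and \emph{exceptional} otherwise. An
ordinary divisor has $l(A)=0$ if $\deg A\leq g-1$, and $i(A)=0$ if
$\deg A\geq g-1$.

Let $J$ be the Jacobian of $X$, and $\theta$ the numerical class of its theta
divisor. Divisors on $J$ are taken over an algebraic closure $\bar K$. For
$k\neq0$ put
\[
w(k)=\begin{cases}k^2&\text{in characteristic }0,\\
k^2/p^v&\text{in characteristic }p,\text{ where }p^v\text{ exactly divides }k.
\end{cases}
\]

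\begin{lemma}\label{badlocus}
Let $D_0$ and $G$ be divisors on $X$, and $k\neq0$. There is an effective
divisor $Y$ on $J$, of class $w(k)\theta$, such that $k(D_0+x)-G$ is ordinary
for all $x\in J(\bar K)$ outside $Y$.
\end{lemma}
\begin{proof}
Choose $P\in X(\bar K)$ and $a\in\Z$ such that $A=kD_0-G+aP$ has degree
$g-1$. Then $Z=\{y\in J:l(A+y)>0\}$ is a translate of the theta divisor. For
$y\notin Z$ we have $l(A+y)=i(A+y)=0$. Hence $l(A+y-aP)=0$ if $a\geq0$, and
$i(A+y-aP)=0$ if $a\leq0$. So $k(D_0+x)-G$ is ordinary for $x$ outside
$[k]^*Z$, a divisor of class $k^2\theta$.

In characteristic $p$, the isogeny $[k]$ factors through the relative
Frobenius $J\to J^{(p^v)}$. As $\bar K$ is perfect, the pull-back by $[k]$ of
a local equation of $Z$ is a $p^v$-th power. Thus $[k]^*Z=p^vY$, with $Y$
effective of class $w(k)\theta$.
\end{proof}

We now give two ways of finding a rational point outside such a divisor.

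\begin{lemma}\label{grid}
Let $Y$ be an effective divisor on $J$ of class $N\theta$, and suppose
$|X(K)|>Ng$. For any $P_0\in X(K)$ there are $P_1,\dots,P_g\in X(K)$ such
that the class of $P_1+\dots+P_g-gP_0$ lies outside $Y$.
\end{lemma}
\begin{proof}
Such points exist in $X(\bar K)$, because $X^g\to J$ is surjective. If we fix
all of them but one, the class describes a translate of the Abel-Jacobi curve
that is not contained in $Y$. This curve meets $Y$ in at most
$N(\theta\cdot X)=Ng$ points. So $P_1,\dots,P_g$ can be replaced by rational
points, one after the other.
\end{proof}

\begin{lemma}\label{lang}
Let $K=\F_q$, and let $Y$ be an effective divisor on $J$ of class $N\theta$.
Suppose $|1-\alpha|^2>N$ for every eigenvalue $\alpha$ of the Frobenius
endomorphism $\pi$ of $J$. Then $Y$ does not contain $J(\F_q)$.
\end{lemma}
\begin{proof}
Lang's isogeny $\phi=1-\pi$ is an \'etale Galois covering $J\to J$, whose
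group is $\Gamma=J(\F_q)$ acting by translations.

\step{Step 1. The class $\phi^*\theta-N\theta$ is ample.}
The polarization $\theta$ identifies numerical classes with endomorphisms
fixed by the Rosati involution $\dagger$. It sends $\theta$ to $1$ and
$\phi^*\theta$ to $\phi^\dagger\phi$. A class is ample if and only if its
eigenvalues are all positive, and $\pi^\dagger\pi=q$; for these facts see
\cite[\S\S20--21]{Mum}. Our class thus corresponds to
$(1-q\pi^{-1})(1-\pi)-N$, whose eigenvalues are the numbers
$|1-\alpha|^2-N>0$.

\step{Step 2. Choice of a theta divisor.}
Let $\Theta$ be a translate of the theta divisor. An effective divisor $Z$
with $\phi^*Z\sim\phi^*\Theta$ has class $\theta$, so it is a translate
$\Theta+h$. The class of $Z-\Theta$ in $\Pic^0(J)$ is killed by the dual
isogeny of $\phi$. Since $\theta$ is principal, this confines $h$ to a finite
subgroup $H\subset J(\bar K)$ that does not depend on the translate $\Theta$.
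Choose $\Theta$ disjoint from $H$. Then no such $Z$ contains $0$. In
particular $0\notin\Theta$, so all functions in $\cL(\phi^*\Theta)$ are
regular on $\Gamma$.

\step{Step 3. Conclusion.}
Let $V$ be the space of functions in $\cL(\phi^*\Theta)$ that vanish on
$\Gamma$. Suppose $\Gamma\subset Y$. Then $V$ contains $\cL(\phi^*\Theta-Y)$,
which is nonzero by Step~1, because an ample line bundle on an abelian
variety has sections \cite[\S16]{Mum}. The commutative group $\Gamma$ acts on
$V$ by translations, so it has a common eigenvector $f\neq0$. The effective
divisor $\dv f+\phi^*\Theta$ is $\Gamma$-invariant, hence equal to $\phi^*Z$
for an effective $Z$. As $f(0)=0$ we have $0\in Z$, contradicting Step~2.
\end{proof}

\section{Thresholds in ray class groups}

In this section $K=\F_q$, of characteristic $p$. For a divisor $\fm\geq0$,
let $C_\fm$ be the ray class group: divisors prime to $\fm$, modulo the
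$\dv f$ with $f\equiv1\bmod\fm$. Thus $C_0=\Pic(X)$. The part $C_\fm^n$ of
degree $n$ is finite and nonempty, and maps onto $\Pic^n=C_0^n$ with fibres
of equal size.

Let $\cX_m$ be the set of points of $X(\F_{q^m})$ outside $\fm$. If
$x\in\cX_m$ lies over the closed point $P$, put $D_x=(m/\deg P)P$, an
effective divisor of degree $m$. Call a subset of $C_\fm$ \emph{increasing}
if it is stable under addition of effective divisors prime to $\fm$. The
following is a form of the expander mixing lemma.

\begin{lemma}\label{mixing}
Put $B=2g+\deg\fm$.
\begin{enumerate}[a)]
\item Suppose $q^{m/2}\geq2B$. Then $\cX_m\neq\emptyset$. Let $c\in C_\fm^n$
and $x\in\cX_m$ be independent and uniformly distributed. If
$S\subset C_\fm^n$ and $T\subset C_\fm^{n+m}$ have densities $\sigma$ and
$\tau$, then
\[
\bigl|\mathbf P[c\in S,\ c+D_x\in T]-\sigma\tau\bigr|
\leq2Bq^{-m/2}\sqrt{\sigma\tau}.
\]
\item If an increasing set has density $\sigma_n$ in $C_\fm^n$, then for all
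$n,m\in\Z$,
\begin{equation}\label{threshold}
\sigma_n(1-\sigma_{n+m})\leq4B^2q^{-m}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a class of degree $1$. Use it to identify each $C_\fm^n$ with $C_\fm^0$,
and to extend characters $\chi$ of $C_\fm^0$ to $C_\fm$. For $\chi\neq1$,
Weil's theorem \cite[Ch.~9]{Ros} says that
$\prod_{P\nmid\fm}(1-\chi(P)z^{\deg P})^{-1}$ is a polynomial of degree at
most $2g-2+\deg\fm$, with inverse roots of modulus at most $\sqrt q$. Taking
its logarithmic derivative gives
$|\sum_{x\in\cX_m}\chi(D_x)|\leq Bq^{m/2}$. The Weil bound also gives
$|\cX_m|\geq q^m-Bq^{m/2}\geq q^m/2$. Hence
$|\mathbf E[\chi(D_x)]|\leq2Bq^{-m/2}$.

Now expand the indicator functions of $S$ and $T$ in characters. The trivial
character contributes $\sigma\tau$ to the probability in a), and the others
are bounded by Cauchy-Schwarz and Parseval.

Assertion b) is trivial if $q^{m/2}<2B$. Otherwise apply a) with $S$ the
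increasing set in degree $n$ and $T$ its complement in degree $n+m$, for which
the probability is $0$.
\end{proof}

The next proposition is the main step towards (B). The idea is the following.
By \eqref{threshold}, a local expansion at a point $P$ that is realized by a
global section with small probability is realized almost surely $O(\log g)$
degrees later. Moving $D$ in its class multiplies this expansion by an
arbitrary $k$-th power of a unit, and these powers span everything. So soon
after $H^0$ stops vanishing it grows at the maximal rate, which forces $H^1$
to vanish. We work with vector bundles in order to reach, later, the case
$p\mid k$. The slope of a bundle is $\mu(E)=\deg E/\operatorname{rank}E$.

\begin{proposition}\label{bundle}
Let $E$ be a semistable vector bundle of rank $\rho$ on $X$, let $k\geq1$ be
prime to $p$, and let $e$ be an integer with $q^{e/2}\geq32gk\rho$. If
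\begin{equation}\label{hyp}
\mu(E)+k(n+11k\rho e)<g-1,
\end{equation}
then $H^0(E(kD))=0$ for more than half of the classes $D\in\Pic^n$.
\end{proposition}
\begin{proof}
Suppose that $H^0(E(kD))\neq0$ for at least half of them. We regard all
spaces of sections as subspaces of the generic fibre of $E$, so that
\begin{equation}\label{scaling}
H^0\bigl(E(k(D+\dv f))\bigr)=f^{-k}H^0(E(kD)).
\end{equation}

\step{Step 1. The sections often span one fixed subbundle.}
Let $W(D)$ be the span of $H^0(E(kD))$ over the function field $\F_q(X)$. It
increases with $D$, and by \eqref{scaling} it depends only on the class of
$D$. Let $a_j\in[0,\rho]$ be the mean of $\dim W$ on $\Pic^{n+je}$. There is
$j$ with $0\leq j<8\rho$ and $a_{j+1}-a_j\leq\frac18$. Put $n_1=n+je$.

We use Lemma~\ref{mixing}.a with $\fm=0$ and $m=e$, so that
$2Bq^{-e/2}\leq\frac18$. Let $c\in\Pic^{n_1}$ and $x\in\cX_e$ be uniform. The
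inclusion $W(c)\subset W(c+D_x)$ is strict with probability at most
$a_{j+1}-a_j\leq\frac18$. Also $W(c)\neq0$ with probability at least
$\frac12$, since there is an effective divisor of degree $je$. Let $\sigma_U$
and $\tau_U$ be the densities of $\{W=U\}$ in degrees $n_1$ and $n_1+e$. Then
\[
\tfrac38\leq\mathbf P[W(c)=W(c+D_x)\neq0]
\leq\sum_{U\neq0}\Bigl(\sigma_U\tau_U+\tfrac18\sqrt{\sigma_U\tau_U}\Bigr)
\leq\max_{U\neq0}\sigma_U+\tfrac18 .
\]
So some subspace $U\neq0$ has $\sigma_U\geq\frac14$. Let $E'\subset E$ be the
subbundle with generic fibre $U$, and $s$ its rank. By semistability,
$\mu(E')\leq\mu(E)$.

\step{Step 2. Choice of a point.}
By \cite[Cor.~5.2.10]{Sti}, the number of closed points of degree $e$ is at
least $(q^e-(2+7g)q^{e/2})/e\geq2\rho g/e$. If $\deg D=n_1$ and $W(D)=U$,
then $E'(kD)$ has $s$ sections with nonzero determinant. This determinant is
a section of a line bundle of degree $s(\mu(E')+kn_1)$, which is less than
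$\rho g$ by \eqref{hyp}. So it vanishes at fewer than half of the closed
points of degree $e$. By averaging, there is a point $P$ of degree $e$ at
which $E'(kD)$ is generated by global sections for at least $\frac18$ of the
classes $D\in\Pic^{n_1}$.

\step{Step 3. Expansions at $P$.}
Let $\fp$ be the maximal ideal of $\cO_P$, and put
\[
\fm=kP,\qquad R=\cO_P/\fp^k,\qquad M=E'_P/\fp^kE'_P,\qquad
\delta=\dim_{\F_q}M=ske.
\]
For $D$ prime to $P$, let $\Lambda(D)$ be the image of $H^0(E'(kD))$ in $M$.
It is an $\F_q$-subspace, it increases with $D$, and by \eqref{scaling} it
depends only on the class of $D$ in $C_\fm$. For $v\in M$, let
$\sigma_{n'}(v)$ be the density in $C_\fm^{n'}$ of the increasing set
$\{D:v\in\Lambda(D)\}$. For $f\in\cO_P^\times$, translation by $\dv f$
permutes $C_\fm^{n'}$. So \eqref{scaling} gives
\begin{equation}\label{invariance}
\sigma_{n'}(u^kv)=\sigma_{n'}(v)\qquad\text{for all }u\in R^\times.
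\end{equation}

Let $\Sigma=\{v\in M:\sigma_{n_1}(v)\geq q^{-\delta}/16\}$. \emph{We claim
that $\Sigma$ spans $M$ over $\F_q$.}

As $|M|=q^\delta$, the classes of degree $n_1$ with
$\Lambda(D)\not\subset\Sigma$ have density at most $\frac1{16}$. By Step~2,
those for which $\Lambda(D)$ generates $M$ over $R$ have density at least
$\frac18$. Hence $\Sigma$ generates $M$ over $R$. In view of
\eqref{invariance}, it remains to see that the $u^k$, $u\in R^\times$, span
$R$ over $\F_q$. Their span is a subalgebra. It contains the $p$-group
$1+\fp R$ because $p\nmid k$, so it contains $\fp R$. Its image in
$R/\fp R=\F_{q^e}$ is a subfield with at least $(q^e-1)/k>q^{e/2}$ elements,
hence the whole field. This proves the claim.

Apply \eqref{threshold}, now with $B=2g+ke$, to each vector of a basis of $M$
contained in $\Sigma$. For every $m$, we find that the classes
$D\in C_\fm^{n_1+m}$ with $\Lambda(D)\neq M$ have density at most
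\begin{equation}\label{onto}
64\,\delta B^2q^{\delta-m}.
\end{equation}

\step{Step 4. Vanishing of $H^1$.}
Let $\eta(n')$ be the mean of $h^1(E'(kD))$ on $\Pic^{n'}$. It is zero for
large $n'$. For $D$ prime to $P$, the exact sequence
$0\to E'(k(D-P))\to E'(kD)\to M\to0$ gives
\[
h^1(E'(k(D-P)))-h^1(E'(kD))=\delta-\dim\Lambda(D).
\]
Averaging and using \eqref{onto}, we get
$\eta(n_1+m-e)-\eta(n_1+m)\leq64\,\delta^2B^2q^{\delta-m}$. Sum this over
$m=\delta+4e,\ \delta+5e,\dots$. With $n_2=n_1+\delta+3e$, the result is
\[
\eta(n_2)\leq128\,\delta^2B^2q^{-4e}.
\]
Put $y=q^{e/2}\geq32gk\rho$. Then $e\leq2\log_2y\leq y$, so
$\delta\leq y^2/32$ and $B\leq y^2/16$. It follows that $\eta(n_2)<1$.

Thus $h^1(E'(kD))=0$ for some $D$ of degree $n_2$, and Riemann-Roch gives
$\mu(E')+kn_2\geq g-1$. But $\mu(E')\leq\mu(E)$ and
\[
n_2\leq n+(8\rho-1)e+k\rho e+3e\leq n+11k\rho e.
\]
This contradicts \eqref{hyp}.
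\end{proof}

\section{Construction of ordinary divisors}

Under \eqref{RR}, solving Problem~\ref{pb} amounts to making all the
$k_iD-G_i$ ordinary. We treat this question in all degrees.

\begin{theorem}\label{exact}
Let $X$ be a curve of genus $g$ over a field $K$, let $k_1,\dots,k_r$ be
nonzero integers, and put $N=\sum_iw(k_i)\leq\sum_ik_i^2$. Assume one of the
following:
\begin{enumerate}[a)]
\item $|X(K)|>Ng$;
\item $K=\F_q$ and $|1-\alpha|^2>N$ for every Frobenius eigenvalue $\alpha$
of $X$. This holds for every curve if $(\sqrt q-1)^2>N$.
\end{enumerate}
Then, for all divisors $G_1,\dots,G_r$ and every $d\in\Z$, there is a divisor
$D$ of degree $d$ such that all the $k_iD-G_i$ are ordinary.
\end{theorem}
\begin{proof}
In both cases $X$ has a divisor $D_0$ of degree $d$. Let $Y$ be the sum of
the divisors given by Lemma~\ref{badlocus} for the pairs $(k_i,G_i)$. It has
class $N\theta$. Lemma~\ref{grid} or Lemma~\ref{lang} gives a point
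$x\notin Y$ that is represented by a $K$-rational divisor (over a finite
field, every point of $J(K)$ is). Take $D=D_0+x$. The last assertion of b)
follows from $|\alpha|=\sqrt q$.
\end{proof}

We can now say exactly over which fields the hypothesis $|X(\F_q)|>5g$ of
\cite[Cor.~20]{R11} can be dropped.

\begin{corollary}\label{iff}
For a prime power $q$, the following are equivalent:
\begin{enumerate}[(i)]
\item for every curve over $\F_q$, all divisors $Q,G$ and every $d$, there is
$D$ of degree $d$ such that $D-Q$ and $2D-G$ are ordinary;
\item the same holds for $2D-G$ alone;
\item $q=8$ or $q\geq11$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $w(1)+w(2)\leq5<(\sqrt{11}-1)^2$, and in characteristic $2$ we have
$w(1)+w(2)=3<(\sqrt8-1)^2$. So (iii) implies (i), which implies (ii). For the
other $q$, consider the following elliptic curves, where
$\omega\in\F_4\setminus\F_2$ and $\xi\in\F_9$ is a nonsquare:
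\[
\begin{array}{ll@{\qquad}ll}
q=2:&y^2+y=x^3+x+1,&q=5:&y^2=x^3+x,\\
q=3:&y^2=x^3-x,&q=7:&y^2=x^3-1,\\
q=4:&y^2+y=x^3+\omega,&q=9:&\xi y^2=x^3-x.
\end{array}
\]
For even $q$ there is no affine rational point, and for odd $q$ all affine
rational points have $y=0$. Hence $2J(\F_q)=0$. With $G=0$ and $d=0$, the
divisor $2D-G$ is always principal, so it is exceptional.
\end{proof}

For arbitrary $q$, we have the following.

\begin{theorem}\label{random}
Let $X$ be a curve of genus $g$ over $\F_q$, let $k\neq0$, and let $e$ be an
integer with $e\geq2\log_q(32g|k|)$. Let $G$ be a divisor, $d\in\Z$, and
\[
t=|kd-\deg G-(g-1)|.
\]
Then the proportion of classes $D\in\Pic^d$ for which $kD-G$ is exceptional
is at most
\[
q^{\,13|k|e-t/|k|}.
\]
\end{theorem}
\begin{proof}
If $\Omega$ is a canonical divisor, $kD-G$ is exceptional if and only if
$\Omega+G-kD$ is. So we may assume $kd-\deg G=g-1-t$. Replacing $(k,D)$ by
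$(-k,-D)$ if necessary, we may also assume $k>0$. Let $\sigma_n$ be the
density in $\Pic^n$ of the increasing set $\{D:l(kD-G)>0\}$. We have to bound
$\sigma_d$.

Write $k=\rho k'$ with $\rho=p^v$ and $p\nmid k'$. Let $\varphi:X\to X$ be the
$v$-th iterate of the absolute Frobenius, and let $E=\varphi_*\cO(-G)$, a
bundle of rank $\rho$. Sun's theorem \cite[Th.~2.2]{Sun} states that on a
curve of genus $\geq1$ over an algebraically closed field, the Frobenius
direct image of a semistable bundle is semistable. Over a perfect field the
absolute and relative Frobenius maps differ by an isomorphism of schemes, so
$E$ is semistable.

By the projection formula, $E(k'D)=\varphi_*\cO(kD-G)$. Hence $E(k'D)$ and
$\cO(kD-G)$ have cohomology groups of the same dimensions. In particular
\[
\rho\,(\mu(E)+k'n+1-g)=kn-\deg G+1-g\qquad\text{for all }n.
\]
Proposition~\ref{bundle}, applied to $E$ and $k'$, thus gives
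$\sigma_{d+m}<\frac12$ as soon as $k(m+11ke)<t$. Take
$m=\lceil t/k\rceil-11ke-1$. By \eqref{threshold} with $\fm=0$, and since
$32g^2\leq q^e$,
\[
\sigma_d\leq32g^2q^{-m}\leq q^{\,e+11ke+1-t/k}\leq q^{\,13ke-t/k}.\qedhere
\]
\end{proof}

Summing over the constraints, we obtain:

\begin{corollary}\label{margin}
Let $e=\lceil2\log_q(32g\max_i|k_i|)\rceil$. Problem~\ref{pb} is solvable on
any curve over $\F_q$ provided that, for all $i$,
\[
k_id-\deg G_i<g-1-13k_i^2e-|k_i|\log_qr.
\]
\end{corollary}

\begin{remark}\label{sharp}
These results are sharp in the following respects. Note that if
$kJ(\F_q)=0$, then $kD$ is exceptional for every $D$ of degree $0$.
\begin{enumerate}[a)]
\item For every square $q$ there is an elliptic curve with $\pi=\sqrt q$
\cite{Wat}. Then $J(\F_q)$ is killed by $k=\sqrt q-1$, and
$w(k)=(\sqrt q-1)^2$. So equality cannot be allowed in Theorem~\ref{exact}.b.
\item On the Hermitian curve $\pi=-\sqrt q$, so $J(\F_q)$ is killed by
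$k=\sqrt q+1$. With $G=0$ and $d=0$ we have $t=g-1=k(k-3)/2$, and we can take
$e=4$ for $q\geq256$. So the margin in Corollary~\ref{margin} has to be
quadratic in $k$.
\item For no $q$ can the margin be dropped, even in large genus. Let $X$ have
distinct rational points $P_1,\dots,P_{q+2}$. A divisor $D$ of degree $g+1$
moves in a pencil with $q+1$ rational members. Each $P_i$ lies on one of them,
so $l(D-P_i-P_j)>0$ for some $i<j$. Thus the system given by all the
$D-P_i-P_j$ satisfies \eqref{RR} and has no solution.
\end{enumerate}
\end{remark}

\section{Application to intersecting linear codes}

Recall that $A(q)$ is the upper limit of $|X(\F_q)|/g$ over curves of genus
$g\to\infty$.

Let $s\geq2$. A linear code is \emph{$s$-wise intersecting}, or equivalently
\emph{$s$-frameproof}, if the componentwise product of any $s$ nonzero
codewords is nonzero. Let $R_q(s)$ be the largest asymptotic rate of such
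codes over $\F_q$.

Let $G$ be a sum of $n$ distinct rational points. After trivializing $\cO(D)$
at these points, evaluation maps $\cL(D)$ onto a code $C(G,D)\subset\F_q^n$.
If $l(sD-G)=0$, a product of $s$ nonzero elements of $\cL(D)$ cannot evaluate
to zero. Then $C(G,D)$ is $s$-wise intersecting, of dimension $l(D)$. This is
Xing's criterion \cite{Xing}.

\begin{corollary}
For every $q$ and every $s\geq2$,
\[
R_q(s)\geq\frac1s-\frac1{A(q)}+\frac1{sA(q)}.
\]
\end{corollary}
\begin{proof}
Take curves with $g\to\infty$ and $n=|X(\F_q)|\sim A(q)g$, and let $G$ be the
sum of all rational points. Corollary~\ref{margin} gives $D$ with
$l(sD-G)=0$ and $\deg D=(n+g)/s-O(\log g)$. Now use $l(D)\geq\deg D+1-g$.
\end{proof}

In Xing's bound \cite{Xing} the last numerator is $1-2\log_qs$, and in
\cite{CCX} the loss $2\log_qs$ is replaced by a torsion limit. The case $s=2$,
$A(q)\geq4-\frac{12q^2-4}{q^4+2q^2-1}$ of the corollary is
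\cite[Cor.~13]{R11}.

\section{Application to bilinear complexity: the Shparlinski-Tsfasman-Vladut bound}

For a finite commutative $\F_q$-algebra $\cA$, let $\mu^{\sym}(\cA)$ be the
least number of terms in an identity $xy=\sum_i\lambda_i(x)\lambda_i(y)z_i$,
with linear forms $\lambda_i$ on $\cA$ and elements $z_i\in\cA$. Put
$\mu_q^{\sym}(n)=\mu^{\sym}(\F_{q^n})$, and
\[
m_q^{\sym}=\liminf_{n\to\infty}\frac{\mu_q^{\sym}(n)}n,\qquad
M_q^{\sym}=\limsup_{n\to\infty}\frac{\mu_q^{\sym}(n)}n.
\]
These are upper bounds for the constants $m_q$ and $M_q$ of \cite{STV,R11},
in which symmetry is not required. For an effective divisor $G$, let $\cA_G$
be the algebra of functions on the finite subscheme $G$ of $X$. If $G$ is a
sum of distinct rational points, then $\mu^{\sym}(\cA_G)\leq\deg G$.

\begin{proposition}\label{mult}
Let $X$ be a curve of genus $g$ over $\F_q$, with a closed point $Q$ of degree
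$n$ and an effective divisor $G$. Put $\epsilon=0$ if $q=8$ or $q\geq11$, and
$\epsilon=86\lceil2\log_q(64g)\rceil$ otherwise. If
$\deg G\geq2n+g-1+\epsilon$, then
\[
\mu_q^{\sym}(n)\leq\mu^{\sym}(\cA_G).
\]
\end{proposition}
\begin{proof}
We first find $D$ with $i(D-Q)=0$ and $l(2D-G)=0$. If $\epsilon=0$, apply
Corollary~\ref{iff} with $d=n+g-1$. Otherwise put
$e=\lceil2\log_q(64g)\rceil$ and $d=n+g-1+15e$. For $D$ of degree $d$ we have
$\deg(D-Q)=g-1+15e$ and $\deg(2D-G)\leq g-1-56e$. By Theorem~\ref{random},
each condition fails for a proportion at most $q^{-2e}<\frac12$ of the
classes.

The rest is the construction of Chudnovsky and Chudnovsky \cite{ChCh}.
Trivialize $\cO(D)$ along $Q$ and along $G$, and use the squares of these
trivializations for $\cO(2D)$. The evaluation map $\cL(D)\to\F_{q^n}$ at $Q$ is
surjective. Composing a linear section of it with evaluation on $G$ gives a
linear map $a:\F_{q^n}\to\cA_G$. The evaluation map $\cL(2D)\to\cA_G$ is
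injective, so evaluation of $\cL(2D)$ at $Q$ extends to a linear map
$b:\cA_G\to\F_{q^n}$. Then $xy=b(a(x)a(y))$ for all $x,y\in\F_{q^n}$.
\end{proof}

\begin{corollary}\label{family}
Let $X_j$ be curves over $\F_q$ of genus $g_j\to\infty$, with effective
divisors $G_j$ such that $\deg G_j/g_j\to\nu>1$ and
$\mu^{\sym}(\cA_{G_j})\leq c\deg G_j$. Then
\[
m_q^{\sym}\leq2c\left(1+\frac1{\nu-1}\right).
\]
If moreover $g_{j+1}/g_j\to1$, the same bound holds for $M_q^{\sym}$.
\end{corollary}
\begin{proof}
Let $n_j$ be the largest $n$ allowed by the inequality of
Proposition~\ref{mult} for $(X_j,G_j)$. Then $n_j\sim(\nu-1)g_j/2$. If
$n\leq n_j$ and $n\sim n_j$, then for large $j$ the curve $X_j$ has a closed
point of degree $n$ \cite[Cor.~5.2.10]{Sti}, and so
\[
\mu_q^{\sym}(n)\leq c\deg G_j\sim\frac{2c\nu}{\nu-1}\,n.
\]
Taking $n=n_j$ proves the first assertion. If $g_{j+1}/g_j\to1$, then for
each large $n$ take the least $j$ with $n_j\geq n$. Since $n_{j-1}<n$, we
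again have $n\sim n_j$.
\end{proof}

As in \cite{R11}, let $A'(q)$ be the variant of $A(q)$ in which one requires
$g_{j+1}/g_j\to1$.

\begin{corollary}
\begin{enumerate}[a)]
\item If $A(q)>1$, then $m_q^{\sym}\leq2\bigl(1+\frac1{A(q)-1}\bigr)$.
\item If $A'(q)>1$, then $M_q^{\sym}\leq2\bigl(1+\frac1{A'(q)-1}\bigr)$. In
particular $M_q^{\sym}\leq2\bigl(1+\frac1{\sqrt q-2}\bigr)$ for every square
$q\geq9$.
\item For every odd prime $p$, we have
$M_p^{\sym}\leq3\bigl(1+\frac1{p-2}\bigr)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a) and b), apply Corollary~\ref{family} with $c=1$ and $G_j$ the sum of
the rational points. For square $q$ one has $A'(q)=\sqrt q-1$
\cite[p.~163]{STV}.

For c), take the modular curves $X_0(\ell)$ over $\F_p$, where $\ell\neq p$
runs through the primes. They have genus $g\sim\ell/12$ and at least
$(p-1)(\ell+1)/12$ points over $\F_{p^2}$ \cite[\S4.1]{TV}, and the ratio of
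consecutive primes tends to $1$. Take for $G$ a sum of distinct closed points
of degree $1$ or $2$, with $\deg G\sim(p-1)g$. Karatsuba's formula gives
$\mu_p^{\sym}(2)\leq3$, so Corollary~\ref{family} applies with $c=\frac32$ and
$\nu=p-1$.
\end{proof}

The bound for squares was obtained in \cite{R11,R12} for $q\geq49$. The
analogue of c) for asymmetric algorithms is in \cite[\S3.4]{R19}.

\section{Epilogue}

The method of \cite{R11} needs the number $r$ of constraints to stay bounded,
which leaves out secret sharing. Theorem~\ref{random} allows $r$ to be
exponential in $g$. We illustrate this on the codes that underlie arithmetic
secret sharing. Write $C^{*s}$ for the span of the componentwise products of
$s$ words of $C$.

\begin{proposition}
Let $s\geq2$ and suppose $A(q)>s-1$. There exist $\beta>0$ and linear codes
$C$ over $\F_q$, of arbitrarily large length $n$, such that $C^\perp$ and
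$C^{*s}$ both have minimum distance greater than $\beta n$.
\end{proposition}
\begin{proof}
Take curves with $n=|X(\F_q)|\sim A(q)g$, and let $G$ be the sum of the
rational points. Choose $\gamma>0$ with $s(1+\gamma)+\gamma<A(q)+1$, put
$d=\lfloor(1+\gamma)g\rfloor$, and suppose $\beta A(q)<\gamma/2$. For every
sum $I$ of $\lfloor\beta n\rfloor$ distinct rational points, we require
\[
i(D-I)=0\qquad\text{and}\qquad l(sD-G+I)=0.
\]
For $D$ of degree $d$ and $g$ large, the degrees of these two divisors lie
respectively above and below $g-1$, at distance at least $\gamma g/2$. By
Theorem~\ref{random}, the proportion of classes that violate some requirement
is at most $\binom n{\lfloor\beta n\rfloor}q^{-\gamma g/(2s)+O(\log g)}$.
This tends to $0$ if $\beta$ is small enough.

Let $C=C(G,D)$ for a solution $D$. The first requirement makes $C$ project
onto any $\lfloor\beta n\rfloor$ coordinates, which gives the bound for
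$C^\perp$. The second shows that no nonzero word of $C(G,sD)\supset C^{*s}$ is
supported on $\lfloor\beta n\rfloor$ coordinates.
\end{proof}

For $s=2$, such codes are obtained in \cite{CCX} for all $q\geq8$ except
$q=11$ and $q=13$. These two cases are now covered, since $A(11)>1$ and
$A(13)>1$ \cite{LM}.

Two points are left open. First, the construction of \cite{R11} is
deterministic, whereas Theorem~\ref{random} gives only a randomized one, and
Theorem~\ref{exact}.b is an existence statement. Second, our examples do not
show that the margin in Corollary~\ref{margin} has to grow with $g$ when $q$
and the $k_i$ are fixed. In particular, over the six fields excluded by
Corollary~\ref{iff}, we do not know whether $2D-G$ can be made ordinary in
every degree on all curves of sufficiently large genus.

\end{document}
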